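\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\mathsf{A}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\sgn}{sgn}

\title{Tight Enumeration Bounds via Sampling and Spatial Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimal vertex covers, feedback vertex sets and $r$-hitting sets are the first levels of one hierarchy: the minimal vertex sets whose deletion makes an $r$-uniform hypergraph $d$-degenerate. We determine how their maximum number behaves as $d$ grows, for every fixed $r$. For graphs on $n$ vertices, the base of the exponent is
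\[
2-(16/27)^{\,d+O(\log d)} .
\]
For general $r$, an explicit constant $\rho_r$ replaces $16/27$. Our upper and lower bounds on the distance of the base from $2$ agree up to a factor polynomial in $d$. The same bounds hold for the minimal deletion sets to
\begin{itemize}
\item graphs of arboricity at most $d$,
\item graphs and hypergraphs that are $d$-orientable, and
\item graphs that are independent in the $d$-dimensional generic rigidity matroid.
\end{itemize}
Disjoint cliques give only the base $2-\Theta(\log d/d)$, so they are very far from extremal. The upper bound comes with a deterministic polynomial-space enumeration algorithm whenever the class can be recognized in polynomial time. The lower bound uses spatial coupling, a construction from coding theory. Together they identify, up to the same polynomial factor, the best saving that multivariate subroutines can give for these problems.
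\end{abstract}

\section{Introduction}

Input-sensitive enumeration asks how many minimal solutions an instance on $n$ elements can have, and how fast they can be listed. The trivial answer to both questions is $2^n$, and the goal is to find the true base of the exponent. The model result is the bound $3^{n/3}$ of Moon and Moser \cite{MM} on minimal vertex covers, which is attained by disjoint triangles.

We study vertex deletion problems. Fix a hereditary class $\Pi$ of $r$-uniform hypergraphs.
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Minimal $\Pi$-Deletion Sets}\smallskip\\
\begin{tabular}{ll}
Input: & An $r$-uniform hypergraph $H$ on $n$ vertices.\\
Output: & All inclusion-minimal vertex sets $X$ with $H-X\in\Pi$.
\end{tabular}
\end{minipage}}
\end{center}

Fomin, Gaspers, Lokshtanov and Saurabh \cite{FGLS} gave a general tool for such problems. If a partial solution always has at most $c^kn^{O(1)}$ extensions by $k$ elements, then there are at most $(2-\frac1c)^nn^{O(1)}$ solutions. This covers every class whose forbidden induced subgraphs have at most $c$ vertices. Gaspers and Lee \cite{GL} allowed multivariate bounds $b^{n}c^k$ and obtained the base $1+b-\frac1c$. This let them reach a problem with obstructions of unbounded size, the enumeration of minimal feedback vertex sets. For that problem they lowered the base $1.8638$ of \cite{FGPR} to $1.8527$, and recorded the lower bound $1.5926$ from \cite{FGPR}.

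The three enumeration problems in \cite{GL} belong to one family. Let $\Pi$ be the class of $d$-degenerate $r$-uniform hypergraphs. Then $(r,d)=(2,0)$ gives vertex covers, $(2,1)$ gives feedback vertex sets, and $(3,0)$ gives $3$-hitting sets. For graphs and $d\ge2$ the deletion problem is W[P]-hard in the solution size \cite{Mat}, so parameterized algorithms offer no subroutine. Pilipczuk and Pilipczuk \cite{PP} proved that graphs nevertheless have at most $(2-\varepsilon_d)^n$ minimal solutions for some $\varepsilon_d>0$. This is the closest earlier result. We are not aware of a previous lower bound of a better order than that of disjoint cliques $K_{2d+2}$, which have the base $2-\Theta(\log d/d)$. It was therefore open whether the saving over $2^n$ decays polynomially in $d$, as it does for obstructions of bounded size, or much faster. Subexponential algorithms have recently been derived for several optimization problems of this kind from the announced refutations of the Exponential Time Hypothesis \cite{KPSXZ}. They do not affect enumeration, which needs at least as many steps as there are solutions.

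In this paper, we show that the saving decays exponentially, and we find the exact rate. For graphs it is $(16/27)^d$, up to a factor polynomial in $d$. In contrast, deletion to graphs of \emph{maximum degree} at most $d$ has the saving $1/(d+2)$ or better by \cite{FGLS}.

The constant has a simple source. A random half of a $\Delta$-regular graph spans $\Delta/4$ edges per vertex, so it can only be $d$-degenerate if $\Delta\le4d$. A vertex with at most $d$ neighbors in a maximal $d$-degenerate set must belong to that set. For $\Delta=4d$, a vertex has so few neighbors in a random half with probability about $(16/27)^d$. These two observations, sparsity and the forcing of low-degree vertices, also underlie \cite{PP}. Our upper bound shows that irregular degrees and overlapping hyperedges cannot improve on this calculation.

Our lower bound shows that there is no other obstacle. We need a $4d$-regular graph in which a random half is almost $d$-degenerate, although it has almost the maximum possible number of edges. Ordinary random graphs of this density have a large core, so we use \emph{spatially coupled} random graphs. Spatial coupling and its threshold saturation come from coding theory \cite{KRU}. They were applied to cores and peeling by Hassani, Macris and Urbanke \cite{HMU} and by Walzer \cite{Wal}. Lemma~\ref{lem:wave} is a version of the potential argument of \cite{KRUwave,YJNP}, and we prove it in full. What we add is an estimate of the threshold with exponentially small error, and a way to turn almost maximal sets into a count of maximal ones.

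Our results are asymptotic in $d$. They do not improve the numerical bounds for feedback vertex sets or $3$-hitting sets.

\section{Preliminaries}

An \emph{$r$-graph} $H=(V,E)$ has edges of size exactly $r$, where $r\ge2$. For $F\subseteq V$, the induced $r$-graph $H[F]$ consists of the edges contained in $F$, and $e(F)$ is their number. The \emph{degree} of a vertex is the number of edges containing it. An $r$-graph is \emph{$d$-degenerate} if each of its non-empty induced subgraphs has a vertex of degree at most $d$.

\begin{definition}
A non-empty class $\Pi$ of $r$-graphs, closed under isomorphism and induced subgraphs, is \emph{$d$-tight} if
\begin{enumerate}
\item[(T1)] every $H\in\Pi$ has at most $d\,|V(H)|$ edges, and
\item[(T2)] whenever $v$ has degree at most $d$ in $H$ and $H-v\in\Pi$, also $H\in\Pi$.
\end{enumerate}
\end{definition}

The $d$-degenerate $r$-graphs form a $d$-tight class, and by (T2) they belong to every $d$-tight class. A \emph{$\Pi$-set} of $H$ is a set $F$ with $H[F]\in\Pi$. We write $\cM_\Pi(H)$ for the family of maximal $\Pi$-sets. Their complements are the minimal $\Pi$-deletion sets.

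We use two standard inequalities for functions of at most $n$ independent bits.

\begin{proposition}[\cite{McD}]\label{prop:mcd}
If changing one bit changes $Z$ by at most $K$, then for $t\ge0$ we have $\Pr[Z\le \E Z-t]\le\exp(-2t^2/(nK^2))$.
\end{proposition}

\begin{proposition}[\cite{Har}]\label{prop:harris}
If $Y$ and $Z$ are non-decreasing functions of the bits, then $\E[YZ]\ge\E Y\cdot\E Z$.
\end{proposition}

For $j\ge1$, let $\pi_j=2^{1-j}$ and $D_j=j2^{j-1}$. For $j\ge2$, let
\[
\rho_j=j\left(\frac{D_j-j}{D_j-1}\right)^{D_j-1}.
\]
Thus $\rho_2=16/27$ and $\rho_3=3(9/11)^{11}\approx0.330$.

\begin{proposition}\label{prop:bin}
We have $1>\rho_2>\rho_3>\cdots$. For all integers $j\ge2$ and $k\ge0$,
\[
\frac{\rho_j^k}{D_jk+1}\le\Pr[\Bin(D_jk,\pi_j)\le k]\le\rho_j^k .
\]
\end{proposition}

\begin{proof}
Apply $e^{-u/(1-u)}\le1-u\le e^{-u}$ with $u=(j-1)/(D_j-1)$. Since $(j-1)^2/(D_j-j)\le\frac12$, this gives $je^{1/2-j}\le\rho_j\le je^{1-j}$. Hence $\rho_j>(j+1)e^{-j}\ge\rho_{j+1}$.

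Compare $\Bin(D_jk,\pi_j)$ with $\Bin(D_jk,1/D_j)$. The ratio of their probabilities at the outcome $i$ increases with $i$ and equals $\rho_j^k$ at $i=k$. This proves the upper bound. The second distribution has mode $k$, so it gives $k$ probability at least $1/(D_jk+1)$. This proves the lower bound.
\end{proof}

Lastly, $h$ denotes the binary entropy function. Constants with a subscript $r$, and those hidden in $O_r$ and $\Omega_r$, depend only on $r$.

\section{Results}

Our first result bounds the number of solutions for all $d$-tight classes at once.

\begin{theorem}\label{thm:upper}
For every $r\ge2$ there is $c_r>0$ such that the following holds for all $d\ge1$. If $\Pi$ is $d$-tight and $H$ is an $r$-graph on $n$ vertices, then
\[
|\cM_\Pi(H)|\le\left(2-c_r\,d^{-r-4}\rho_r^{\,d}\right)^n .
\]
\end{theorem}

The bound is algorithmic.

\begin{theorem}\label{thm:enum}
Fix $r\ge2$, $d\ge1$ and a $d$-tight class $\Pi$ that is recognizable in polynomial time. A deterministic algorithm lists $\cM_\Pi(H)$ in time $(2-c_rd^{-r-4}\rho_r^{\,d})^nn^{O(1)}$ and polynomial space.
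\end{theorem}

Our main result is that both theorems are optimal, apart from the power of $d$.

\begin{theorem}\label{thm:lower}
For every $r\ge2$ there are $C_r$ and $d_r$ such that the following holds for all $d\ge d_r$ and all sufficiently large $n$. There is an $r$-graph $H$ on $n$ vertices, of maximum degree at most $D_rd$, such that every $d$-tight class $\Pi$ satisfies
\[
|\cM_\Pi(H)|\ge\left(2-C_r\,d^{2}\rho_r^{\,d}\right)^n .
\]
\end{theorem}

\section{Random Sampling and Light Vertices}

We prove Theorem~\ref{thm:upper} by bounding the probability that a uniformly random set $F\subseteq V$ is a maximal $\Pi$-set. The first lemma estimates how often (T2) applies to a vertex. Its first step is the known fact that positively associated indicators dominate independent ones in the convex order \cite{DDR}.

\begin{lemma}\label{lem:light}
Let $Q_1,\dots,Q_m$ be sets of size at most $r-1$, possibly empty or repeated, with
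\[
\sum_{i=1}^m\frac1{D_{|Q_i|+1}}<d+1 .
\]
Let $F$ be a uniformly random subset of their union, and let $X$ count the indices $i$ with $Q_i\subseteq F$. Then $\Pr[X\le d]=\Omega_r(d^{-r}\rho_r^{\,d})$.
\end{lemma}

\begin{proof}
Let $\psi(k)=\max\{d+1-k,0\}$. We replace the indicators of the events $Q_i\subseteq F$, one at a time, by independent copies. Let $Y$ be the indicator being replaced and $S$ the sum of all others. Then
\[
\psi(S+Y)=\psi(S)+Y\cdot\bigl(\psi(S+1)-\psi(S)\bigr).
\]
Since $\psi$ is convex, the last bracket is non-decreasing in $F$. By Proposition~\ref{prop:harris}, the replacement does not increase the expectation. If $X'$ is the final sum of independent indicators, we obtain
\[
(d+1)\Pr[X\le d]\ge\E\psi(X)\ge\E\psi(X')\ge\Pr[X'\le d].
\]

Let $m_j$ be the number of sets of size $j-1$, and let $k_j=\lfloor m_j/D_j\rfloor$. The hypothesis gives $\sum_jk_j\le d$. The variable $X'$ is a sum of independent variables $\Bin(m_j,\pi_j)$. The one with $j=1$ equals $k_1$. For $j\ge2$ we have $m_j\le D_jk_j+D_j$, so Proposition~\ref{prop:bin} gives
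\[
\Pr[\Bin(m_j,\pi_j)\le k_j]\ge(1-\pi_j)^{D_j}\,\frac{\rho_j^{k_j}}{D_jk_j+1}\ge\frac{4^{-j}\rho_r^{k_j}}{D_rd+1}.
\]
Multiplying these $r-1$ bounds and dividing by $d+1$ proves the lemma.
\end{proof}

The next lemma deals with vertices of large degree. To \emph{expose} a vertex is to learn whether it lies in $F$. Vertices that have not been exposed are \emph{free}.

\begin{lemma}\label{lem:expose}
There is $c_r>0$ such that, with $\varepsilon=c_rd^{-r-4}\rho_r^{\,d}\le\frac12$, the following holds. A deterministic polynomial-time procedure adaptively exposes at most $n/(8d)$ vertices and ends with one of two outcomes. Probabilities are conditional on the exposed values.
\begin{enumerate}
\item[(A)] The probability that $F$ is a $\Pi$-set is at most $e^{-\varepsilon n}$.
\item[(B)] The procedure names pairwise disjoint sets $N_v$ of $O_r(d)$ free vertices, and events $E_v$ determined by $F\cap N_v$. No $E_v$ occurs if $F\in\cM_\Pi(H)$, and the probability that none occurs is at most $e^{-\varepsilon n}$.
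\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=r^22^{r+4}d^2$. Call an edge \emph{live} if it has a free vertex and all its exposed vertices lie in $F$.

The procedure has $r$ rounds and maintains a family $\cA$ of edges, which is initially empty. In each round, it discards the edges of $\cA$ that are no longer live. It then greedily extends $\cA$ to a maximal family of live edges in which every free vertex has degree at most $K$. Let $S$ be the set of free vertices of degree exactly $K$ in $\cA$. If $|S|\le n/(8rd)$, it exposes $S$ and continues. Otherwise it stops.

\medskip\noindent\emph{Case 1: the procedure stops early.}
Then $|\cA|\ge K|S|/r>2^{r+1}dn$, so the expected number of edges of $\cA$ inside $F$ exceeds $2dn$. One free vertex changes this number by at most $K$, and by (T1) it is at most $dn$ if $F$ is a $\Pi$-set. By Proposition~\ref{prop:mcd}, $F$ is a $\Pi$-set with probability at most $\exp(-2d^2n/K^2)$. This gives outcome (A) if $c_r$ is small enough.

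\medskip
Suppose now that all $r$ rounds are completed. Let $B$ be the set of exposed vertices and $L=V\setminus B$, so that $|B|\le n/(8d)$. We claim that every live edge belongs to $\cA$. A live edge outside $\cA$ was live in every round and never belonged to $\cA$. By maximality, it contained a vertex of $S$ in every round. Then all its $r$ vertices are exposed, a contradiction. Hence every free vertex lies in at most $K$ live edges.

Define the \emph{load} of $v\in L$ by
\[
\Lambda_v=\sum_{e\ni v,\ e\text{ live}}\frac1{D_{|e\cap L|}},
\]
and call $v$ \emph{light} if $\Lambda_v<d+1$. Let $\ell$ be the number of light vertices.

\medskip\noindent\emph{Case 2: $\ell\le n/(8d)$.}
Let $Z$ be the number of live edges inside $F$, minus $d\,|F\cap L|$. If $F$ is a $\Pi$-set, then $Z\le d|B|\le n/8$ by (T1). Since $j/D_j=2\cdot2^{-j}$, we have
\[
\E Z=\frac12\sum_{v\in L}(\Lambda_v-d)\ge\frac12\bigl(|L|-(d+1)\ell\bigr)\ge\frac{5n}{16}.
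\]
One free vertex changes $Z$ by at most $K$. By Proposition~\ref{prop:mcd}, $F$ is a $\Pi$-set with probability at most $\exp(-n/(15K^2))$. This again gives outcome (A).

\medskip\noindent\emph{Case 3: $\ell>n/(8d)$.}
For $v\in L$, let $N_v$ consist of $v$ and all free vertices that share a live edge with $v$. A light vertex lies in fewer than $D_r(d+1)$ live edges, so it has $|N_v|=O_r(d)$. Every free vertex lies in at most $rK$ of the sets $N_v$. We can therefore greedily choose $\Omega_r(n/d^4)$ light vertices whose sets $N_v$ are pairwise disjoint.

For a chosen $v$, let $E_v$ be the event that $v\notin F$ and at most $d$ edges $e\ni v$ satisfy $e\setminus\{v\}\subseteq F$. Only live edges can satisfy this condition, so $E_v$ is determined by $F\cap N_v$. By (T2), the event $E_v$ does not occur for a maximal $\Pi$-set. Lemma~\ref{lem:light}, applied to the sets $(e\cap L)\setminus\{v\}$ for the live edges $e\ni v$, gives $\Pr[E_v]=\Omega_r(d^{-r}\rho_r^{\,d})$. The events are independent, so none occurs with probability at most $\exp(-\Omega_r(d^{-r-4}\rho_r^{\,d})\,n)$. This is outcome (B).
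\end{proof}

In both outcomes, $F$ is a maximal $\Pi$-set with conditional probability at most $e^{-\varepsilon n}$. Hence $|\cM_\Pi(H)|\le(2e^{-\varepsilon})^n\le(2-\varepsilon)^n$, which proves Theorem~\ref{thm:upper}.

\section{Enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
View the procedure of Lemma~\ref{lem:expose} as a decision tree, and traverse it depth first. Consider a leaf with set of free vertices $L$.

In outcome (A), list all $\Pi$-sets that agree with the exposed values. Since $\Pi$ is hereditary, backtracking does this in polynomial time per set. In outcome (B), list all sets that agree with the exposed values and avoid every $E_v$. They form a Cartesian product over the sets $N_v$, which have constant size, and the remaining free vertices.

In either case there are at most $2^{|L|}e^{-\varepsilon n}$ candidates. This number is at least $1$, since $|L|\ge7n/8$ and $\varepsilon\le\frac12$, so it also pays for visiting the leaf. We test each candidate for being a maximal $\Pi$-set with at most $n+1$ membership queries. The leaves partition the subsets of $V$, so no set is listed twice and the values $2^{|L|}$ sum to $2^n$. The running time follows, and only polynomial space is used.
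\end{proof}

\section{Spatial Coupling}

We now prove Theorem~\ref{thm:lower}. It is enough to find maximal sets \emph{near} a typical random set, as the following lemma shows.

\begin{lemma}\label{lem:entropy}
Let $\cM$ be a family of subsets of an $n$-element set $V$. Let $F_0$ contain each element independently with probability $p$, and let $F\in\cM$ be a function of $F_0$. If $\E|F\triangle F_0|\le\delta n$ with $\delta\le\frac12$, then $\log_2|\cM|\ge(h(p)-h(\delta))\,n$.
\end{lemma}

\begin{proof}
The set $F_0$ has entropy $h(p)n$ and is determined by $F$ and $F\triangle F_0$. The entropy of $F$ is at most $\log_2|\cM|$. By subadditivity and the concavity of $h$, the entropy of $F\triangle F_0$ is at most $h(\delta)n$.
\end{proof}

For the rest of this section, $r$ is fixed and $d$ is sufficiently large in terms of $r$. We put
\[
D=D_r,\qquad\rho=\rho_r,\qquad\Delta=Dd,\qquad\eta=4^re^{2D}\rho^d,\qquad p=\tfrac12-\eta .
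\]
In particular, $\eta\le1/d$ and $p\ge1/4$. We will need the estimate
\begin{equation}\label{eq:tail}
\Pr[\Bin(\Delta,\xi^{r-1})\le d]\le e^{2D}\rho^d\qquad\text{for }\tfrac12-\tfrac1d\le\xi\le\tfrac12 .
\end{equation}
To see it, note that $0\le\pi_r-\xi^{r-1}\le1/d$. So every outcome is at most $(1+2/d)^\Delta\le e^{2D}$ times as likely as it is under $\Bin(\Delta,\pi_r)$, and Proposition~\ref{prop:bin} applies.

\subsection{Potential}

Define
\[
g(y)=p\Pr[\Bin(\Delta-1,y)\ge d],\qquad
U(\xi)=\Bigl(1-\frac1r\Bigr)\xi^r-\int_0^{\xi^{r-1}}g(y)\,dy .
\]
The function $g$ is non-decreasing on $[0,1]$. A \emph{fixed point} is a number $\xi\in(0,1]$ with $\xi=g(\xi^{r-1})$. Every fixed point is at most $p$. There are finitely many, as they are roots of a non-zero polynomial.

\begin{lemma}\label{lem:potential}
Every fixed point $\xi$ satisfies $U(\xi)>0$.
\end{lemma}

\begin{proof}
Let $\zeta=\xi^{r-1}$ and $Y\sim\Bin(\Delta,\zeta)$. The derivative of $\E(Y-d)^+$ with respect to $\zeta$ is $\Delta\Pr[\Bin(\Delta-1,\zeta)\ge d]$. Therefore
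\begin{equation}\label{eq:U}
U(\xi)=\Bigl(1-\frac1r\Bigr)\xi^r-\frac p\Delta\,\E(Y-d)^+=U_0(\xi)-\frac p\Delta\,\E(d-Y)^+,
\end{equation}
where
\[
U_0(\xi)=\Bigl(1-\frac1r\Bigr)\xi^r-p\,\xi^{r-1}+\frac pD .
\]
We have $U_0'(\xi)=(r-1)\xi^{r-2}(\xi-p)$, so $U_0$ is strictly decreasing on $[0,p]$. Moreover,
\begin{equation}\label{eq:U0}
U_0(p)=\frac pr\bigl(2^{1-r}-p^{r-1}\bigr)\ge\frac pr\,(r-1)\,p^{r-2}\eta\ge8p\,e^{2D}\rho^d .
\end{equation}

Markov's inequality for the number of pairs of successes gives
\[
\xi=g(\zeta)\le\frac{\Delta^2\zeta^2}{d(d-1)}\le2D^2\xi^2 .
\]
Hence $\xi\ge\xi_0:=1/(2D^2)$. Let $\xi_1=(3/(2D))^{1/(r-1)}$, which is less than $\frac12$. We consider two cases.

First suppose that $\xi\le\xi_1$. Since $\E(Y-d)^+\le(\Delta\zeta-d)^++\sqrt\Delta$, the first expression in \eqref{eq:U} yields
\[
U(\xi)\ge\min\Bigl\{\Bigl(1-\frac1r\Bigr)\xi_0^r,\ U_0(\xi_1)\Bigr\}-\Delta^{-1/2}.
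\]
For $p=\frac12$, the function $U_0$ would be strictly decreasing on $[0,\frac12]$ and vanish at $\frac12$. So $U_0(\xi_1)$ tends to a positive constant as $d\to\infty$, and $U(\xi)>0$ for large $d$.

Now suppose that $\xi>\xi_1$. Then $\Bin(\Delta-1,\zeta)$ has mean at least $\frac32d-1$. By Proposition~\ref{prop:mcd}, it is less than $d$ with probability $e^{-\Omega_r(d)}$. Thus $\xi=g(\zeta)\ge p-e^{-\Omega_r(d)}\ge\frac12-\frac1d$. By \eqref{eq:tail}, \eqref{eq:U} and \eqref{eq:U0},
\[
U(\xi)\ge U_0(p)-\frac pD\,e^{2D}\rho^d>0 .\qedhere
\]
\end{proof}

Choose an odd number $W=2w+1\ge3$ such that $U(\xi)>2/W$ for every fixed point $\xi$. For a sequence $x=(x_i)_{i\in\mathbb Z}$, define its moving average by $(\av x)_i=\frac1W\sum_{|j|\le w}x_{i+j}$. Powers and the function $g$ act on sequences entrywise. Set $x^{(s)}_i=0$ for all $s\ge0$ and $i\le0$. For $i\ge1$, set
\begin{equation}\label{eq:rec}
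x^{(0)}_i=p,\qquad x^{(s+1)}_i=g\Bigl(\av\bigl((\av x^{(s)})^{r-1}\bigr)\Bigr)_i .
\end{equation}

\begin{lemma}\label{lem:wave}
For every $i$, we have $x_i^{(s)}\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
By induction, $x_i^{(s)}$ is non-decreasing in $i$ and non-increasing in $s$. Let $x$ be the entrywise limit, and put $u=\av x$, $z=u^{r-1}$ and $y=\av z$. These four sequences are non-decreasing and vanish far to the left. We have $x_i\le g(y_i)$ for all $i$, with equality for $i\ge1$. Let $\xi=\lim_{i\to\infty}x_i$. Then $u_i\to\xi$, and both $z_i$ and $y_i$ tend to $\xi^{r-1}$. Hence $\xi=g(\xi^{r-1})$. It suffices to show that $\xi=0$.

Let $\alpha_l=x_{l+1}-x_l$ and $\beta_m=z_{m+1}-z_m$. These numbers are non-negative, with sums $\xi$ and $\xi^{r-1}$. We have
\[
x_i+x_{i+1}=\sum_l\alpha_l\bigl(1+\sgn(i-l)\bigr),\qquad y_{i+1}-y_i=\frac1W\sum_{|j|\le w}\beta_{i+j}.
\]
With $\chi(k)=\frac1W\sum_{|j|\le w}\sgn(k-j)$, it follows that
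\[
\sum_i(x_i+x_{i+1})(y_{i+1}-y_i)=\sum_{l,m}\alpha_l\beta_m\bigl(1+\chi(m-l)\bigr).
\]
In the same way,
\[
\sum_i(z_i+z_{i+1})(u_{i+1}-u_i)=\sum_{l,m}\alpha_l\beta_m\bigl(1+\chi(l-m)\bigr).
\]
The function $\chi$ is odd, so the two sums add up to $2\xi^r$. By monotonicity,
\[
\xi^r\le\sum_ig(y_{i+1})(y_{i+1}-y_i)+\sum_iu_{i+1}^{r-1}(u_{i+1}-u_i).
\]
Both sums on the right are upper Riemann sums of non-decreasing functions with values in $[0,1]$. Their mesh is at most $1/W$, so each exceeds its integral by at most $1/W$. Therefore
\[
\xi^r\le\int_0^{\xi^{r-1}}g(t)\,dt+\frac{\xi^r}r+\frac2W ,
\]
that is, $U(\xi)\le2/W$. By the choice of $W$, the number $\xi$ is not a fixed point, and so $\xi=0$.
\end{proof}

\subsection{Construction}

Choose $M$ with $2w/M\le\rho^d/3$. Then use Lemma~\ref{lem:wave} to choose $T$ with $x^{(T)}_M\le\rho^d/3$. Let $N$ be a multiple of $rW$. All $o(\cdot)$ terms below refer to $N\to\infty$ with the other parameters fixed.

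The vertex set $V$ consists of $M$ \emph{layers} of $N$ vertices each, so $n=MN$. The layers are indexed by $1,\dots,M$, and indices are read modulo $M$. We perform the following experiment $\Delta$ times independently.
\begin{enumerate}
\item Split each layer uniformly at random into $W$ equal parts, indexed by $-w,\dots,w$.
\item For each $i$, form a pool of $N$ vertices by taking part $j$ of layer $i-j$ for every $|j|\le w$.
\item Partition each pool uniformly at random into sets of size $r$, and make these sets edges.
\end{enumerate}
Let $H$ be the resulting $r$-graph, with repeated edges merged. Its maximum degree is at most $\Delta$.

When we explore a neighborhood of bounded radius, we meet no vertex twice with probability $1-o(1)$, and each step samples from a population that is almost undepleted. So, up to total variation distance $o(1)$, the neighborhood of a given vertex is the following random tree. Every vertex has $\Delta$ edges. The root, and every later vertex for its $\Delta-1$ new edges, chooses the pool of each edge by adding an independent uniform offset from $\{-w,\dots,w\}$ to its layer. The layers of the other $r-1$ vertices of the edge differ from that pool by further independent uniform offsets. In particular, the expected number of edges of $H$ is $(1-o(1))\Delta n/r$.

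Let $F_0$ contain each vertex independently with probability $p$. Obtain $F_0'$ by removing from $F_0$ the last $2w$ layers. Let $C$ be the \emph{core} of $F_0'$, that is, the largest subset of $F_0'$ that induces minimum degree at least $d+1$. Put $F_1=F_0'\setminus C$ and $R=F_0\setminus F_1$. Then $H[F_1]$ is $d$-degenerate.

\begin{lemma}\label{lem:core}
For large $N$, we have $\E|R|\le\rho^dn$, where the expectation is over $H$ and $F_0$.
\end{lemma}

\begin{proof}
Define \emph{active} pairs $(v,e)$, for $v\in e$, as follows. At time $0$, the pair is active if $v\in F_0'$. At time $s+1$, it is active if $v\in F_0'$ and there are at least $d$ edges $e'\ne e$ containing $v$ such that $(v',e')$ is active at time $s$ for every $v'\in e'\setminus\{v\}$. By induction, all pairs $(v,e)$ with $v\in C$ are active at all times.

In the random tree, disjoint branches are independent given the layer or pool from which they start. So the probability that a pair $(v,e)$ with $v$ in layer $i\le M-2w$ is active obeys the recursion \eqref{eq:rec}, with the value $0$ on the last $2w$ layers. The recursion at $i$ involves only indices within distance $2w$ of $i$, and the indices $1-2w,\dots,0$ are the last $2w$ layers. By induction, the probability at time $T$ is at most $x_i^{(T)}\le x_M^{(T)}$. Therefore
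\[
\E|R|\le\bigl(2w/M+x_M^{(T)}+o(1)\bigr)n\le\rho^dn .\qedhere
\]
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Pi$ be $d$-tight. Then $F_1$ is a $\Pi$-set. Extend it by a fixed rule to a maximal $\Pi$-set $F$, and let $S=F\setminus F_0$. We show that $S$ is small, whichever extension is chosen.

For $v\in V$, let $a(v)$ be the number of edges $e\ni v$ with $e\setminus\{v\}\subseteq F_0$. Let $P=\{v\in V:a(v)\le d\}$. The edges inside $F_0$ and the edges counted by $a(v)$ for $v\in S$ are all distinct. Those that avoid $R$ lie inside $F$. So (T1) gives
\[
e(F_0)+\sum_{v\in S}a(v)-\Delta|R|\le e(F)\le d\,|F_0|+d\,|S| .
\]
We also have $\sum_{v\in S}(a(v)-d)\ge|S|-(d+1)|P|$. Since $F\triangle F_0\subseteq S\cup R$, we obtain
\begin{equation}\label{eq:dist}
|F\triangle F_0|\le\bigl(d\,|F_0|-e(F_0)\bigr)+(\Delta+1)|R|+(d+1)|P| .
\end{equation}

We bound the expectations of the three terms over $H$ and $F_0$. Since $\Delta/r=2^{r-1}d$,
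\[
\E\bigl[d\,|F_0|-e(F_0)\bigr]=dp\bigl(1-(2p)^{r-1}\bigr)n+o(n)\le(r-1)\,d\,\eta\,n+o(n).
\]
Lemma~\ref{lem:core} bounds $\E|R|$. The distribution of $a(v)$ tends to $\Bin(\Delta,p^{r-1})$, so \eqref{eq:tail} gives $\E|P|\le(e^{2D}\rho^d+o(1))n$. Hence, for large $N$, the right-hand side of \eqref{eq:dist} has expectation at most $\delta n$ with $\delta=O_r(d\rho^d)$.

Fix an $r$-graph $H$ for which this bound holds in expectation over $F_0$ alone. The choice does not depend on $\Pi$. We have $h(p)\ge4p(1-p)=1-4\eta^2$ and $h(\delta)=O_r(d^2\rho^d)$. By Lemma~\ref{lem:entropy},
\[
\log_2|\cM_\Pi(H)|\ge\bigl(1-O_r(d^2\rho^d)\bigr)\,n .
\]
This proves the theorem when $n$ is a large multiple of $rWM$. For other values of $n$, add fewer than $rWM$ isolated vertices. By (T2), this does not change the number of maximal $\Pi$-sets. For large $n$, the loss is absorbed by increasing $C_r$.
\end{proof}

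\section{Case Studies}

\subsection{Degeneracy, arboricity and rigidity}

Three further classes of graphs are $d$-tight. A graph has \emph{arboricity at most $d$} if its edges can be covered by $d$ forests. It is \emph{$d$-orientable} if each edge can be assigned to one of its endpoints so that no vertex receives more than $d$ edges. It is \emph{independent in the $d$-dimensional generic rigidity matroid} if the rows of its rigidity matrix are linearly independent for a generic placement of the vertices in $\mathbb R^d$.

In each case (T1) is immediate. For (T2), let $v$ be a new vertex with at most $d$ edges. We can put these edges into different forests, or assign them all to $v$. In the rigidity matrix, the new rows are independent already on the $d$ new columns, where all old rows vanish. The argument for orientability also applies to $r$-graphs. For $d=1$, arboricity and rigidity both give the class of forests, so both generalize feedback vertex sets.

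\begin{corollary}\label{cor:graphs}
Let $\Pi$ be the class of $d$-degenerate graphs or one of the three classes above. For large $d$ and all sufficiently large $n$, the maximum number of minimal $\Pi$-deletion sets in a graph on $n$ vertices is $(2-\varepsilon)^n$ with
\[
c_2\,d^{-6}\Bigl(\frac{16}{27}\Bigr)^{d}\le\varepsilon\le C_2\,d^{2}\Bigl(\frac{16}{27}\Bigr)^{d}.
\]
\end{corollary}

Lower bounds in this area usually come from disjoint copies of a small graph. That approach cannot come close here. The four classes are closed under disjoint union, and an antichain on $m\ge1$ points has at most $2^{m-1}$ members. So a graph whose components have at most $s$ vertices has at most $2^{n-n/s}$ minimal deletion sets. Any graph that attains the bound of Theorem~\ref{thm:lower} therefore has a component with $\Omega(d^{-2}(27/16)^d)$ vertices.

\subsection{Multivariate subroutines}

Specialized to our setting, the definition in \cite{GL} is as follows. For $b,c\ge1$, the minimal $\Pi$-deletion sets are \emph{$(b,c)$-uniform} if every vertex set $X$ is contained in at most $b^{n-|X|}c^kn^{O(1)}$ of those of size $|X|+k$. Theorem~3 of \cite{GL} then bounds their total number by $(1+b-\frac1c)^nn^{O(1)}$.

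\begin{corollary}
Fix $r\ge2$ and $d\ge d_r$, and let $\Pi$ be a $d$-tight class of $r$-graphs. Let $\beta$ be the infimum of $1+b-\frac1c$ over all pairs for which the minimal $\Pi$-deletion sets are $(b,c)$-uniform. Then
\[
c_r\,d^{-r-4}\rho_r^{\,d}\le2-\beta\le C_r\,d^2\rho_r^{\,d}.
\]
\end{corollary}

\begin{proof}
If $Y\supseteq X$ is a minimal deletion set of $H$, then $Y\setminus X$ is a minimal deletion set of $H-X$. So Theorem~\ref{thm:upper} gives $(b,1)$-uniformity with $b=2-c_rd^{-r-4}\rho_r^{\,d}$, which is the first inequality. The second follows from Theorem~\ref{thm:lower} and the bound just quoted from \cite{GL}.
\end{proof}

In particular, for these problems no multivariate subroutine gives a saving as large as an inverse polynomial in $d$.

\section{Conclusion}

We determined the rate at which the saving over exhaustive search vanishes along the hierarchy that begins with vertex covers, hitting sets and feedback vertex sets. The rate is set by one local event, a vertex with too few neighbors in a random half. The global requirement of degeneracy costs at most a further polynomial factor.

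Three questions remain. The first is the right power of $d$, which for graphs lies between $-6$ and $2$. The second is the exact base for any fixed $d\ge1$, including the case $d=1$ of feedback vertex sets. The third is the saving for deletion to treewidth at most $t$. That class satisfies (T1) with $d=t$ but not (T2) when $t$ is large, and we do not know whether its saving decays polynomially or exponentially in $t$.

\begin{thebibliography}{99}

\bibitem{DDR} M. Denuit, J. Dhaene, and C. Ribas. Does positive dependence between individual risks increase stop-loss premiums? \emph{Insurance: Mathematics and Economics}, 28, 2001.

\bibitem{FGLS} F. V. Fomin, S. Gaspers, D. Lokshtanov, and S. Saurabh. Exact algorithms via monotone local search. \emph{Journal of the ACM}, 66(2), 2019. Preliminary version in STOC 2016.

\bibitem{FGPR} F. V. Fomin, S. Gaspers, A. V. Pyatkin, and I. Razgon. On the minimum feedback vertex set problem: exact and enumeration algorithms. \emph{Algorithmica}, 52(2), 2008.

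\bibitem{GL} S. Gaspers and E. J. Lee. Exact algorithms via multivariate subroutines. In \emph{ICALP}, 2017. arXiv:1704.07982.

\bibitem{Har} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society}, 56, 1960.

\bibitem{HMU} S. H. Hassani, N. Macris, and R. Urbanke. Threshold saturation in spatially coupled constraint satisfaction problems. \emph{Journal of Statistical Physics}, 150, 2013.

\bibitem{KRU} S. Kudekar, T. Richardson, and R. Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Transactions on Information Theory}, 57(2), 2011.

\bibitem{KRUwave} S. Kudekar, T. Richardson, and R. Urbanke. Wave-like solutions of general one-dimensional spatially coupled systems. \emph{IEEE Transactions on Information Theory}, 61(8), 2015.

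\bibitem{KPSXZ} M. Kundu, F. Panolan, S. Saurabh, J. Xue, and M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{Mat} L. Mathieson. The parameterized complexity of editing graphs for bounded degeneracy. \emph{Theoretical Computer Science}, 411, 2010.

\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.

\bibitem{MM} J. W. Moon and L. Moser. On cliques in graphs. \emph{Israel Journal of Mathematics}, 3, 1965.

\bibitem{PP} M. Pilipczuk and M. Pilipczuk. Finding a maximum induced degenerate subgraph faster than $2^n$. In \emph{IPEC}, 2012.

\bibitem{Wal} S. Walzer. Peeling close to the orientability threshold: spatial coupling in hashing-based data structures. In \emph{SODA}, 2021.

\bibitem{YJNP} A. Yedla, Y.-Y. Jian, P. S. Nguyen, and H. D. Pfister. A simple proof of Maxwell saturation for coupled scalar recursions. \emph{IEEE Transactions on Information Theory}, 60(11), 2014.

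\end{thebibliography}

\end{document}
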